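\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\fA}{{\mathfrak{A}}}
\newcommand{\fS}{{\mathfrak{S}}}
\newcommand{\bA}{{\mathbf{A}}}
\newcommand{\bC}{{\mathbf{C}}}
\newcommand{\bG}{{\mathbf{G}}}
\newcommand{\bH}{{\mathbf{H}}}
\newcommand{\bK}{{\mathbf{K}}}
\newcommand{\bM}{{\mathbf{M}}}
\newcommand{\bT}{{\mathbf{T}}}
\newcommand{\bX}{{\mathbf{X}}}
\newcommand{\cE}{{\mathcal{E}}}
\newcommand{\cF}{{\mathcal{F}}}
\newcommand{\cR}{{\mathcal{R}}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\IBr}{\operatorname{IBr}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\sgn}{\operatorname{sgn}}
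\newcommand{\rk}{\operatorname{rk}}
\newcommand{\foc}{\operatorname{\mathfrak{foc}}}
\let\vhi=\varphi
\let\la=\lambda

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Main Theorem}

\begin{document}

\title[Lifting in blocks with one Brauer character]{A short proof of the lifting
theorem for blocks with one Brauer character}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Malle, Navarro and Sp\"ath showed that if a $p$-block of a finite group
contains only one irreducible Brauer character, then this character lifts to an
ordinary one, and that for odd $p$ the lift can be taken $p$-rational. We give
a shorter proof. Our reduction to quasi-simple groups needs no extension
theorems for their characters, and the groups of Lie type in cross
characteristic are treated by one argument for all types and all primes.
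\end{abstract}

\maketitle

\section{Introduction}

An irreducible Brauer character of a finite group need not be the restriction
of an ordinary character to the $p$-regular elements. It always is in a
$p$-solvable group, by the Fong--Swan theorem, and for odd $p$ Isaacs
\cite{Is74} found a $p$-rational lift. Lifts also exist in the nilpotent blocks
of Brou\'e and Puig \cite{BP}. A nilpotent block has a single irreducible
Brauer character, and Malle, Navarro and Sp\"ath \cite{MNS} proved that this
property alone is enough. We give a new proof of their theorem.

\begin{thmA}
 Let $\vhi$ be the only irreducible Brauer character in a $p$-block $B$ of a
 finite group $G$. Then some $\chi\in\Irr(B)$ has degree $\vhi(1)$. For odd $p$
 there is a $p$-rational such $\chi$.
\end{thmA}

The proof in \cite{MNS} reduces the problem to blocks of quasi-simple groups
whose Brauer characters are all conjugate under automorphisms. Jiang, Zhang and
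Zhou \cite{JZZ} have since described these blocks more precisely. Zhang and
Zhou \cite{ZZ} used this to prove a conjecture of Kessar and Linckelmann: $B$
is Morita equivalent to a block of a ($p$-)solvable group. This implies that
$\vhi$ lifts, but both papers build on the analysis in \cite{MNS}.

We keep the idea of reducing to such blocks, and simplify both the reduction
and the treatment of the groups of Lie type.

In \cite{MNS} the lifts for quasi-simple groups must be invariant and must also
extend to Sylow subgroups of their stabilisers. We only need invariance. The
obstruction to extending is carried through the induction and removed at the
end by twisting with a linear character. The induction is then one application
of Clifford theory to the generalised Fitting subgroup. It does not use
$p$-rational character triples, Isaacs' canonical lifts, the K\"ulshammer--Puig
theorem or the Schreier conjecture.

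For groups of Lie type we attach to each character a two-variable refinement of
its degree polynomial. On the blocks in question this function is constant up
to scalars. One variable rules out the phenomena special to bad primes, and the
other rules out proper Levi subgroups. This takes the place of the
Bonnaf\'e--Rouquier equivalences, the basic sets of Geck and Hiss, and the
tables of unipotent and quasi-isolated blocks of exceptional groups. The idea
of separating characters by their $a$-invariants already appears in \cite{MNS},
where it is applied to those tables.

Two things are not simplified. We still use the classification of finite simple
groups. And the sporadic groups and exceptional covers, a finite list, still
require an inspection of their ordinary character tables
(Proposition~\ref{prop:spor}). That inspection was carried out in \cite{MNS}
and we have not repeated it. No other result of \cite{MNS}, \cite{JZZ} or
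\cite{ZZ} is used.

\section{Quasi-simple groups}   \label{sec:qs}

Our notation is that of \cite{N}. Thus $\chi^0$ is the restriction of $\chi$ to
the $p$-regular elements, and $\chi$ is a \emph{lift} of $\theta$ if
$\chi^0=\theta$. We often use that the Brauer characters in a block $b$ are
integral combinations of the $\chi^0$ with $\chi\in\Irr(b)$. We also use that a
block of a central quotient has the same irreducible Brauer characters as the
block dominating it \cite[(9.9), (9.10)]{N}.

Call a block $b$ of a group $L$ \emph{transitive} if all members of $\IBr(b)$
are conjugate under $\Aut(L)$. Call a lift of $\theta\in\IBr(L)$ \emph{good} if
it is fixed by $\Aut(L)_\theta$ and, in case $p$ is odd, is $p$-rational.

\begin{thm}   \label{thm:qs}
 Let $L$ be quasi-simple with $p\nmid|Z(L)|$, and let $b$ be a transitive
 $p$-block of $L$. Then every $\theta\in\IBr(b)$ has a good lift.
\end{thm}

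The proof occupies this section and the next. The kernel of the character of
$Z(L)$ below $b$ is stable under $\Aut(L)_b$, so we may factor it out and
assume that $b$ is faithful. By the classification and the list of Schur
multipliers \cite{GLS}, one of the following holds:
\begin{enumerate}[\rm(A)]
 \item $L$ is $\fA_n$ or $2.\fA_n$ with $n\ge5$, $n\ne6$;
 \item $L$ is a central quotient of a quasi-simple group $\bG_0^F$, where
  $\bG_0$ is a simple simply connected algebraic group and $F$ is a Steinberg
  endomorphism;
 \item $L$ is a covering group of a sporadic group or of the Tits group, or one
  of the finitely many remaining exceptional covering groups.
\end{enumerate}
In cases (A) and (C) the block will have defect at most one.

\subsection{Blocks of small defect}

\begin{lem}   \label{lem:def1}
 Theorem~\ref{thm:qs} holds if $b$ has defect at most one.
\end{lem}

\begin{proof}
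Defect zero is trivial. For defect one we use the Brauer tree
\cite[Ch.~VII]{Fe}. It has $e$ edges and exceptional multiplicity $m$, where
$em=p-1$. If $m=1$ then all characters in $b$ are $p$-rational, and otherwise
exactly the non-exceptional ones are.

Let $p$ be odd. The tree has at least two leaves, so some $p$-rational
character in $b$ has irreducible reduction. By transitivity $\theta$ has a
$p$-rational lift. If it had two, the tree would be a single edge with $m=1$,
forcing $p=2$. So the $p$-rational lift is unique, and hence good.

Let $p=2$, with defect group $\langle u\rangle$. Then
$\Irr(b)=\{\chi_1,\chi_2\}$, both characters lift $\theta$, and $\chi_1+\chi_2$
is projective. The character $\chi_1$ vanishes on the non-trivial $2$-elements
not conjugate to $u$. As it is not of defect zero, $\chi_1(u)\ne0$. So
$\chi_2(u)=-\chi_1(u)\neq\chi_1(u)$. An automorphism fixing $b$ fixes the class
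of $u$, and therefore fixes $\chi_1$.
\end{proof}

\subsection{Alternating groups}
Let $k(m,w)$ be the number of $m$-tuples of partitions of total size $w$.

\begin{prop}   \label{prop:alt}
 In case {\rm(A)}, $b$ has defect at most one.
\end{prop}

\begin{proof}
All automorphisms of $L$ are induced by $\hat L=\fS_n$, respectively
$2.\fS_n$. Let $\hat b$ be a block of $\hat L$ covering $b$, of weight $w$. Its
defect groups have order $(pw)!_p$, so it suffices to show that $w\le1$. The
Brauer characters in $b$ and $\hat b$ are those below and above a single Brauer
character of $\hat L$ and of $L$ respectively. As $|\hat L:L|=2$, this gives
$l(b)\le2$, $l(\hat b)\le 2$, and $l(b)+l(\hat b)\le3$. Moreover $l(\hat b)=1$
if $p=2$.

If $L=\fA_n$ then $l(\hat b)=k(p-1,w)$ \cite[Prop.~11.14]{Ol}. For $w\ge2$ this
is at least~$2$ if $p=2$, and at least~$5$ if $p$ is odd. If $L=2.\fA_n$ then
$p$ is odd. For $w\ge1$, one of $l(b)$ and $l(\hat b)$ is then
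$k(\frac{p-1}2,w)$ and the other is twice this number
\cite[13.17--13.19]{Ol}. So $k(\frac{p-1}2,w)=1$, and $w=1$.
\end{proof}

\subsection{Sporadic groups and exceptional covers}

\begin{prop}   \label{prop:spor}
 In case {\rm(C)}, $b$ has defect at most one.
\end{prop}

\begin{proof}
Put $A=\Aut(L)_b$. The number of $A$-orbits on $\IBr(b)$ is the dimension of
the space of $A$-invariants in $\CC\IBr(b)$. This space is spanned by the
functions $\sum_{a\in A}(\psi^a)^0$ with $\psi\in\Irr(b)$. So the assertion is
that in each faithful block of defect at least two, these functions are not all
proportional. This is a finite statement about the ordinary character tables in
\cite{At,GAP}, and it holds by inspection. As explained in the introduction, we
rely here on the inspection reported in \cite[\S2]{MNS}.
\end{proof}

\section{Groups of Lie type}   \label{sec:Lie}

We now assume (B), and write $r$ for the characteristic of $\bG_0$. For an
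$F$-stable group named by a bold letter, the same letter in italics denotes its
group of fixed points. Thus $G_0=\bG_0^F$. Every automorphism of $L$ lifts to
$G_0$, and $\Aut(G_0)$ is generated by the diagonal automorphisms and by
bijective endomorphisms of $\bG_0$ commuting with $F$ \cite[\S2.5]{GLS}.

\subsection{Defining characteristic}

\begin{prop}   \label{prop:defchar}
 If $p=r$ then $b$ has defect zero.
\end{prop}

\begin{proof}
Suppose not. The principal block of $L$ contains a non-trivial Brauer character
\cite[(6.13)]{N}, so it is not transitive. By \cite{Hu}, every other block of
positive defect consists of all characters above some non-trivial
$\zeta\in\Irr(Z(L))$. So $\CC\IBr(b)$ is the space of all class functions $f$
on $p$-regular elements with $f(zg)=\zeta(z)f(g)$ for $z\in Z(L)$. By
transitivity, its $\Aut(L)_\zeta$-invariant elements are the multiples of
$\sum_{\theta\in\IBr(b)}\theta$.

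Some prime divides $|L|$ but not $p|Z(L)|$. If $|Z(L)|$ is a prime power, this
follows from Burnside's theorem. Otherwise $G_0$ is $\SL_n(q)$
($\epsilon=1$) or $\SU_n(q)$ ($\epsilon=-1$) with $n\ge6$ and $q\ge5$, and we
take a prime divisor of $q^2+\epsilon q+1$ other than~$3$. Let $g\in L$ have
this prime order. Put $f(zg^a)=\zeta(z)$ for $z\in Z(L)$ and $a\in\Aut(L)$, and
$f=0$ elsewhere. This is a non-zero invariant element of $\CC\IBr(b)$ with
$f(1)=0$, a contradiction.
\end{proof}

\subsection{A lemma on Weyl groups}
Let $a(E)$ denote Lusztig's $a$-invariant of an irreducible character $E$ of a
Weyl group, so that $a(1)=0$.

\begin{lem}   \label{lem:cells}
 Let $W_I$ be a parabolic subgroup of a Weyl group $W$. Let $E\in\Irr(W)$, and
 let $E'$ be an irreducible constituent of its restriction to $W_I$. If
 $a(E)=a(E')$ and $a(E\otimes\sgn)=a(E'\otimes\sgn)$, then $W_I=W$.
\end{lem}

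\begin{proof}
We may assume that $I$ is a subset of the set $S$ of simple reflections. Let
$w_0$ and $w_I$ be the longest elements of $W$ and $W_I$. Let $U$ be the set of
elements that are shortest in their coset $uW_I$, and let $\cR(w)$ be the right
descent set of $w$. We use these properties of left cells.
\begin{enumerate}[\rm(i)]
 \item If $E$ occurs in the module of a left cell $\Gamma$, then $a(E)=a(w)$
  for $w\in\Gamma$, and $E\otimes\sgn$ occurs in the module of the left cell
  $w_0\Gamma$ \cite[Ch.~5]{Lu84}.
 \item If $\Gamma'$ is a left cell of $W_I$, then $U\Gamma'$ is a union of left
  cells of $W$ and affords the induced module \cite{BV,Ge}.
 \item If $u\in U$ and $z\in W_I$ satisfy $a(uz)=a(z)$, then
  $\cR(uz)\subseteq I$. Indeed, $a(z)$ is the same in $W_I$ and in $W$, and
  $uz\le_L z$. So $uz$ and $z$ lie in one left cell, and $\cR(uz)=\cR(z)$
  \cite[P9, P12 in Chs.~14--15, and 8.6]{Lu03}.
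\end{enumerate}
Choose a left cell $\Gamma'$ of $W_I$ whose module contains $E'$. By (ii), $E$
occurs in the left cell of some $w=uz$ with $u\in U$ and $z\in\Gamma'$. By (i)
we have $a(w)=a(z)$, so $\cR(w)\subseteq I$ by (iii). Next,
$w_0w=(w_0uw_I)(w_Iz)$ with $w_0uw_I\in U$, and $a(w_0w)=a(w_Iz)$ by (i). So
$\cR(w_0w)\subseteq I$ as well. But $\cR(w)\cup\cR(w_0w)=S$.
\end{proof}

\subsection{A refinement of the degree polynomial}
From now on $p\ne r$. For Deligne--Lusztig theory we refer to \cite{DM}, and to
\cite{GM}, which includes the Suzuki and Ree groups.

Let $\bK$ be connected reductive with a Steinberg endomorphism $F$. On the real
character space of an $F$-stable torus $\bT$, the map $F$ acts as $q\tau$,
where $q>1$ and $\tau$ has finite order. Put $f_\bT(x)=\det(1-x\tau)$, so that
$|T|=|f_\bT(q)|$, and write $|T|_p=p^{v(\bT)}$. Let $W=W_\bK$ be the Weyl group
of an $F$-stable maximal torus. For $w\in W$ let $\bT_w$ be a maximal torus of
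type $w$, with invariants $f_w$ and $v(w)$. For a class function $\eta$ on $K$
define
\begin{equation}   \label{eq:Delta}
 \Delta_\eta(x,y)=\frac1{|W|}\sum_{w\in W}\frac{y^{v(w)}}{f_w(x)}
   \sum_{\la\in\Irr(T_w)}\langle\eta,R_{\bT_w}^\bK(\la)\rangle
   \ \in\ \CC(x)[y].
\end{equation}
By the orthogonality relations, $\Delta$ is the linear map that sends
$R_\bT^\bK(\la)$ to $y^{v(\bT)}/f_\bT(x)$ and kills the orthogonal complement
of the uniform functions. The sum $\sum_\la R_\bT^\bK(\la)$ is $|T|$ times the
Green function of $\bT$, extended by zero. So $\Delta_\eta$ depends only on the
values of $\eta$ at unipotent elements.

For a unipotent character $\mu$ put
$m_\mu(w)=\langle\mu,R_{\bT_w}^\bK(1)\rangle$. Then
$$\Delta_\mu(x,y)=\frac1{|W|}\sum_{w\in W}m_\mu(w)\frac{y^{v(w)}}{f_w(x)}.$$
Up to sign, $\Delta_\mu(x,1)$ is the degree polynomial of $\mu$ divided by the
part of the order polynomial of $K$ prime to $x$. We use the following form of
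Lusztig's results (\cite[4.23, 4.26]{Lu84}, \cite[\S\S4.1--4.2]{GM}).

\begin{enumerate}
 \item[(L)] There is a family $\cF\subseteq\Irr(W)$ such that $m_\mu$ is a
  linear combination of functions $w\mapsto\tilde E(wF)$, where $\tilde E$
  extends an $F$-stable $E\in\cF$. For every $E\in\cF$, the rational function
  $\Delta_\mu(x,1)$ vanishes to order exactly $a(E)$ at $0$, and to order
  exactly $a(E\otimes\sgn)+\rk\bK$ at $\infty$.
\end{enumerate}

Let $d\eta$ be the class function that agrees with $\eta$ on $p$-regular
elements and is zero elsewhere. The operator $d$ is an orthogonal projection,
and it preserves the span of the characters in each block. By the character
formula it commutes with Lusztig induction. In particular
\begin{equation}   \label{eq:d}
 dR_\bT^\bK(\la)=|T|_p^{-1}\sum_{\la'}R_\bT^\bK(\la\la'),
\end{equation}
where $\la'$ runs over the characters of $T$ of $p$-power order.

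By a \emph{monomial} we mean a non-zero element of $\CC(x)y^m$ for some
$m\ge0$.

\begin{lem}   \label{lem:classical}
 Let $\bX$ be simple and simply connected of type $A$, $B$, $C$ or $D$, and
 suppose that $p$ divides $|Z(\bX)^F|$. Then $\Delta_\mu$ is not a monomial for
 any unipotent character $\mu$ of $X$.
\end{lem}

\begin{proof}
All unipotent characters of $X$ lie in the principal block. For $p=2$ this is
\cite[Thm.~21.14]{CE}. For odd $p$ we have $X=\SL_n(q)$ with $p\mid q-1$ or
$X=\SU_n(q)$ with $p\mid q+1$, and it follows from \cite{FS}. Hence
$\langle\mu,d1_X\rangle\ne0$ \cite[(3.25)]{N}. From
$1_X=|W|^{-1}\sum_wR_{\bT_w}^\bX(1)$ and \eqref{eq:d} we get
$$\Delta_\mu(0,1)=\langle\mu,1_X\rangle,\qquad
  \Delta_\mu(0,1/p)=\langle\mu,d1_X\rangle.$$
So if $\Delta_\mu$ is a monomial, then $\mu=1_X$. In that case
$\Delta_\mu(0,y)=|W|^{-1}\sum_wy^{v(w)}$, so $v$ is constant. Then
$\Delta_{\St}$ is a monomial too, where $\St$ is the Steinberg character. This
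gives $\St=1_X$, which is false.
\end{proof}

\subsection{Non-defining characteristic}
Let $\cE(G_0,p')$ be the set of irreducible constituents of the
$R_\bT^{\bG_0}(\la)$ with $\la$ of order prime to $p$.

\begin{thm}   \label{thm:Lie}
 Let $b_0$ be a transitive $p$-block of $G_0$. Then every $\theta\in\IBr(b_0)$
 has exactly one lift in $\cE(G_0,p')$.
\end{thm}

Choose a regular embedding $\bG_0\le\bG$, with $\bG=\bG_0$ if $Z(\bG_0)=1$, and
a block $B$ of $G$ covering $b_0$. As $Z(\bG)$ is connected, centralisers of
semisimple elements in the dual group $\bG^*$ are connected. For an $F$-stable
maximal torus $\bT$ of $\bG^*$ and $s\in T$, write $R(\bT,s)$ for the
corresponding Deligne--Lusztig character of $G$. Then \eqref{eq:d} reads
$dR(\bT,s)=|T|_p^{-1}\sum_{t\in T_p}R(\bT,st)$. Put
$\cE(B,s)=\Irr(B)\cap\cE(G,s)$.

Let $\psi\in\cE(G,s)$ and $\bC=C_{\bG^*}(s)$. Jordan decomposition
(\cite[4.23]{Lu84}, \cite[\S2.6]{GM}) attaches to $\psi$ a unipotent character
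$\psi_u$ of $C$. We have $\psi(1)=|G^*:C|_{r'}\,\psi_u(1)$, and the uniform
projection of $\psi$ is
\begin{equation}   \label{eq:Jordan}
 \pm\frac1{|W_\bC|}\sum_{w\in W_\bC}m_{\psi_u}(w)R(\bT_w,s).
\end{equation}
In particular $\Delta_\psi=\pm\Delta_{\psi_u}\ne0$.

Our first lemma is the argument of Hiss that every block meets a series with
$p$-regular label (see \cite[Thm.~9.12]{CE}), keeping track of multiplicities.

\begin{lem}   \label{lem:Hiss}
 Let $s,t\in G^*$ be commuting semisimple elements, with $s$ $p$-regular and
 $t$ a $p$-element. Put $\bC=C_{\bG^*}(st)$, and let $\psi\in\cE(B,st)$. Then
 there is $\chi\in\cE(B,s)$ with
 $$\sum_{w\in W_\bC}m_{\psi_u}(w)\,m_{\chi_u}(w)\ne0,$$
 where all types refer to one fixed maximal torus of $\bC$.
\end{lem}

\begin{proof}
Let $\pi$ be the uniform projection of $\psi$. Let $\pi'$ arise from its
expression \eqref{eq:Jordan} by replacing each $R(\bT_w,st)$ by $R(\bT_w,s)$.
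Then $d\pi'=d\pi$, and this function is uniform. Hence
$$\langle d\psi,\pi'\rangle=\langle\psi,d\pi\rangle=\langle\pi,d\pi\rangle
  =\langle d\pi,d\pi\rangle,$$
which is non-zero because $\pi(1)=\psi(1)$. Since $d\psi\in\CC\Irr(B)$ and
$\pi'\in\CC\cE(G,s)$, some $\chi\in\cE(B,s)$ has
$\langle\chi,\pi'\rangle\ne0$. This is the assertion.
\end{proof}

The next lemma is the only point in the proof of Theorem~\ref{thm:Lie} where
transitivity is used.

\begin{lem}   \label{lem:monomial}
 There is a monomial $\Delta_B$ such that $\Delta_\eta=\eta(1)\Delta_B$ for all
 $\eta\in\CC\Irr(B)$.
\end{lem}

\begin{proof}
The groups $G$ and $G_0$ have the same unipotent elements and the same Green
functions. So $\Delta_\eta$ is $\Delta_{\eta_{G_0}}$ times the fixed factor
$y^{v(\bG/\bG_0)}/f_{\bG/\bG_0}(x)$. Unipotent elements are $p$-regular, so
$\Delta$ is also defined on Brauer characters of $G_0$. It is invariant under
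$\Aut(G_0)$, because automorphisms permute the Deligne--Lusztig characters and
preserve $f_\bT$. Now $(\eta_{G_0})^0$ is a linear combination of
$\Aut(G_0)$-conjugates of one $\theta\in\IBr(b_0)$, and the coefficients add up
to $\eta(1)/\theta(1)$. Hence $\Delta_\eta=\eta(1)\Delta_B$ for some
$\Delta_B\ne0$ independent of $\eta$.

By Lemma~\ref{lem:Hiss} there is $\chi\in\cE(B,s)$ with $s$ $p$-regular. Let
$\eta\in\CC\Irr(B)$ be the orthogonal projection of $d\chi$ to $\CC\cE(G,s)$.
For a $p$-element $1\neq t\in T$, the element $st$ is not conjugate to $s$. So
$$\langle\eta,R(\bT,s)\rangle=\langle\chi,dR(\bT,s)\rangle
  =p^{-v(\bT)}\langle\chi,R(\bT,s)\rangle.$$
By \eqref{eq:Delta} this says that $\Delta_\eta(x,y)=\Delta_\chi(x,y/p)$. Thus
$\Delta_B(x,y/p)$ is a scalar multiple of $\Delta_B(x,y)$, and so $\Delta_B$ is
a monomial.
\end{proof}

\begin{lem}   \label{lem:centre}
 Suppose that $\cE(B,s)\ne\emptyset$ for some semisimple $s\in G^*$. Put
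 $\bC=C_{\bG^*}(s)$ and $\bM^*=C_{\bG^*}(Z^\circ(\bC))$. Then every $p$-element
 of $Z(\bC)^F$ is central in $\bM^*$.
\end{lem}

\begin{proof}
Let $\psi\in\cE(B,s)$. Consider an $F$-orbit of simple components of $\bC$, of
length $k$. Let $\bX$ be the simply connected cover of one of its members, with
Steinberg endomorphism $F^k$. Then $\psi_u$ determines a unipotent character
$\mu$ of $\bX^{F^k}$. The function $\Delta_{\psi_u}$ is the product of the
$\Delta_\mu(x^k,y)$ over all orbits, times a monomial coming from
$Z^\circ(\bC)$. By Lemma~\ref{lem:monomial} each factor is a monomial. So
Lemma~\ref{lem:classical} gives:
\begin{equation}   \label{eq:star}
 \text{if $p$ divides $|Z(\bX)^{F^k}|$, then $\bX$ has type $E_6$ or $E_7$.}
\end{equation}

The group $\bM^*$ is a Levi subgroup containing $\bC$, and $\bC/Z(\bM^*)$ is a
semisimple subgroup of maximal rank of the adjoint group $\bM^*/Z(\bM^*)$.
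Suppose that the lemma fails. Then there is an $F$-orbit of simple factors of
$\bM^*/Z(\bM^*)$, with product $\bA$, such that $\bC'=\bA\cap\bC/Z(\bM^*)$
satisfies $p\mid|Z(\bC')^F|$. In particular $\bC'\ne\bA$.

The group $Z(\bC')$ is a quotient of the centre of the simply connected cover
of $\bC'$. On a finite abelian group, $F$ has as many invariants as
coinvariants. So some component $\bX$ of $\bC'$ has
$p\mid|Z(\bX)^{F^k}|$, and it has type $E_6$ or $E_7$ by \eqref{eq:star}. The
only proper subsystems of maximal rank of an irreducible root system with such
a component are $E_6A_2$ and $E_7A_1$ in $E_8$. In both cases $Z(\bC')$ is the
centre of the factor $\SL_3$ or $\SL_2$. This factor contradicts
\eqref{eq:star}.
\end{proof}

\begin{lem}   \label{lem:tcentral}
 Let $s\in G^*$ be semisimple and $p$-regular, put $\bH=C_{\bG^*}(s)$, and let
 $t\in H$ be a $p$-element. If $\cE(B,st)\neq\emptyset$, then $t\in Z(\bH)$.
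\end{lem}

\begin{proof}
Put $\bC=C_{\bG^*}(st)=C_\bH(t)$. By Lemma~\ref{lem:centre}, whatever
centralises $Z^\circ(\bC)$ also centralises $t$. So $\bC=C_\bH(Z^\circ(\bC))$
is a Levi subgroup of $\bH$, and $W_\bC$ is a parabolic subgroup of $W_\bH$.

Take $\psi\in\cE(B,st)$, and $\chi\in\cE(B,s)$ as in Lemma~\ref{lem:Hiss}. By
(L) there are $E$ in the family of $\chi_u$ and $E'$ in the family of $\psi_u$
such that
$$\sum_{w\in W_\bC}\tilde E(wF)\overline{\tilde E'(wF)}\ne0.$$
This sum is $|W_\bC|$ times the trace of $F$ on $\Hom_{W_\bC}(E',E)$, so $E'$
occurs in the restriction of $E$. By Lemma~\ref{lem:monomial}, the functions
$\Delta_{\chi_u}(x,1)$ and $\Delta_{\psi_u}(x,1)$ are proportional. Comparing
their orders at $0$ and at $\infty$ gives $a(E)=a(E')$ and
$a(E\otimes\sgn)=a(E'\otimes\sgn)$. Now Lemma~\ref{lem:cells} yields
$W_\bC=W_\bH$, that is, $\bC=\bH$.
\end{proof}

Fix a $p$-regular $s$ and some $\chi\in\cE(B,s)$. Put $\bH=C_{\bG^*}(s)$, and
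let $Z$ be the Sylow $p$-subgroup of $Z(\bH)^F$. We can now describe $B$
completely. The result is close to \cite[Prop.~3.8]{JZZ}, which is obtained
there through Bonnaf\'e--Rouquier equivalences.

\begin{prop}   \label{prop:B}
 We have $\Irr(B)=\{\chi_t\mid t\in Z\}$, where the $\chi_t\in\cE(G,st)$ lie in
 distinct Lusztig series, $\chi_1=\chi$, and $\chi_t^0=\chi^0$. In particular
 $\IBr(B)=\{\chi^0\}$.
\end{prop}

\begin{proof}
Let $\bT$ be an $F$-stable maximal torus of $\bH$ with
$\langle\chi_u,R_\bT^\bH(1)\rangle\ne0$. For every $t\in T_p$ we have
$$\langle d\chi,R(\bT,st)\rangle=|T|_p^{-1}\langle\chi,R(\bT,s)\rangle\ne0.$$
So $\cE(B,st)\ne\emptyset$, and $t\in Z$ by Lemma~\ref{lem:tcentral}. Thus
$T_p=Z$.

At semisimple elements $\chi_u$ agrees with its uniform projection, and
$R_\bT^\bH(1)$ vanishes at those not conjugate into $T$. So $\chi_u$ vanishes
on all $p$-elements of $H$ outside $Z$. It also has $Z$ in its kernel. Hence
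$|H:Z|_p$ divides $\chi_u(1)$, and $|G|_p/\chi(1)_p$ divides $|Z|$.

Put $c=\langle d\chi,\chi\rangle=\langle d\chi,d\chi\rangle>0$. Then $|G|_p\,c$
is an integer \cite[(2.15)]{N}. Also $|G|c/\chi(1)$ is an algebraic integer,
being the sum of the $\omega_\chi(\hat K)\overline{\chi(g_K)}$ over the
$p$-regular classes $K$. So $|G|_p\,c/\chi(1)_p$ is an integer, and therefore
$c\ge1/|Z|$.

Let $\bM\le\bG$ be dual to $\bM^*=C_{\bG^*}(Z^\circ(\bH))$. By
Lemma~\ref{lem:centre} each $t\in Z$ is central in $\bM^*$. It thus defines a
linear character $\hat t$ of $M$ of $p$-power order with
$\hat t\,\cE(M,s)=\cE(M,st)$. Since $C_{\bG^*}(st)=\bH\le\bM^*$, there is a
sign $\epsilon$, independent of $t$, such that $\epsilon R_\bM^\bG$ maps
$\cE(M,st)$ bijectively to $\cE(G,st)$ (\cite[13.25, 13.30]{DM},
\cite[\S3.3]{GM}). Write $\chi=\epsilon R_\bM^\bG(\xi)$ with $\xi\in\cE(M,s)$,
and put $\chi_t=\epsilon R_\bM^\bG(\hat t\xi)$. Then $d\chi_t=d\chi$. An
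element conjugating $st$ to $st'$ lies in $H$, so the $\chi_t$ lie in distinct
series.

Now $\langle d\chi,\chi_t\rangle=c$ for all $t\in Z$, whence
$$c=\langle d\chi,d\chi\rangle\ge|Z|c^2\ge c.$$
Equality forces $d\chi=c\sum_{t\in Z}\chi_t$. So $d\chi_t$ is orthogonal to all
other irreducible characters, and the $\chi_t$ form a block
\cite[(3.19)]{N}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Lie}]
The characters of $G/G_0$ are the $\hat z$ with $z\in Z(\bG^*)^F$, and
multiplication by $\hat z$ maps $\cE(G,s')$ to $\cE(G,s'z)$. Let $G_1/G_0$ be
the Hall $p'$-subgroup of the abelian group $G/G_0$. A non-trivial $p$-element
$z\in Z(\bG^*)^F$ lies in $Z$, so $\hat z\chi_t\ne\chi_t$. Hence every $\chi_t$
restricts irreducibly to $G_1$. Each character in a block of $G_1$ covered by
$B$ lies below some $\chi_t$ \cite[(9.4)]{N}. So all these characters have the
same reduction as $\xi=\chi_{G_1}$, and therefore $\xi^0$ is irreducible.

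Let $\mu\in\Irr(G/G_0)$ have $p'$-order, with $\mu\xi^0=\xi^0$. All $p$-regular
elements of $G$ lie in $G_1$, so $\mu\chi$ lifts $\chi^0$ and lies in $B$. Its
series has a $p$-regular label, so $\mu\chi=\chi$ by Proposition~\ref{prop:B}.
Thus $\xi$ and $\xi^0$ have the same stabiliser in $\Irr(G_1/G_0)$. By
Frobenius reciprocity, the order of this stabiliser is the sum of the squared
multiplicities of the irreducible constituents of $\xi_{G_0}$. The same holds
for $(\xi^0)_{G_0}$, which is afforded by a semisimple module. The two sums can
only agree if the distinct constituents of $\xi_{G_0}=\chi_{G_0}$ have distinct
irreducible reductions.

These constituents lie in $\cE(G_0,p')$, and each $\theta\in\IBr(b_0)$ lies
below $\chi^0$. So $\theta$ has exactly one lift among them. Finally, any
character in $\Irr(b_0)\cap\cE(G_0,p')$ lies below some $\chi_t$. Its label is
the image of $st$ in $\bG_0^*=\bG^*/Z(\bG^*)$, so $t\in Z(\bG^*)$. Then
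$\chi_t=\hat t\chi$, and the character is a constituent of $\chi_{G_0}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qs}]
By Lemma~\ref{lem:def1} and Propositions~\ref{prop:alt}, \ref{prop:spor}
and~\ref{prop:defchar}, we may assume that we are in case (B) with $p\ne r$.
The block $b_0$ of $G_0$ dominating $b$ is transitive. Let $\chi$ be the lift
of $\theta$ in $\cE(G_0,p')$. It lies above a character of $Z(G_0)$ of
$p'$-order, so it is a character of $L$, as $\theta$ is. The set $\cE(G_0,p')$
is stable under $\Aut(G_0)$ and under Galois automorphisms. So the uniqueness
of $\chi$ shows that it is good.
\end{proof}

\section{Lifts and central extensions}   \label{sec:central}

The induction will produce a lift on a central extension of the group we want.
The two lemmas of this section bring it back down. The first is a standard
Galois argument; compare \cite[Thm.~(6.30)]{Is}.

\begin{lem}   \label{lem:rational}
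 Let $p$ be odd and $N\lhd H$. Suppose that $\chi\in\Irr(N)$ is $p$-rational,
 that $\chi^0$ is irreducible, and that $\chi$ extends to $H$. Then $\chi$ has
 a $p$-rational extension to $H$.
\end{lem}

\begin{proof}
Put $n=p|H|$, and let $\sigma$ generate the cyclic group
$\Gal(\QQ_n/\QQ_{n_{p'}})$. It raises $p$-power roots of unity to some power
$m\not\equiv1\pmod p$. If $\hat\chi$ extends $\chi$, then
$\hat\chi^\sigma=\mu\hat\chi$ for a linear character $\mu$ of $H/N$. As
$\sigma$ fixes $\hat\chi^0$, we get $\mu^0=1$ by \cite[(8.20)]{N}. So $\mu$ has
$p$-power order, and some power $\mu_1$ of $\mu$ satisfies $\mu_1^{1-m}=\mu$.
Then $\sigma$ fixes $\mu_1\hat\chi$.
\end{proof}

The second lemma is needed only for $p=2$. Its proof is the argument used by
Sambale \cite{Sa} for the projective height zero conjecture.

\begin{lem}   \label{lem:twist}
 Let $Z$ be a central $p$-subgroup of $H$, and let $\psi\in\Irr(H)$ have height
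 zero. Then there is $\psi'\in\Irr(H/Z)$ with $(\psi')^0=\psi^0$.
\end{lem}

\begin{proof}
Let $b$ be the block of $\psi$. Let $D$ be a defect group and $\foc(b)\le D$
the focal subgroup of the fusion system of $b$. Let $\zeta\in\Irr(Z)$ lie below
$\psi$. Since $\psi$ has height zero, $\zeta$ extends to $D$
\cite[Thm.~4.4]{Mu}. So $\zeta$ is trivial on $Z\cap D'$. By transfer in the
fusion system, $Z\cap D'=Z\cap\foc(b)$ (\cite{DGPS}; see \cite{Sa}). Hence
$\zeta^{-1}$ extends to a linear character $\la$ of $D/\foc(b)$.

Now $\psi$ is the sum of pairwise orthogonal parts, one for each class of
$b$-Brauer elements $(u,b_u)$ with $u\in D$. Multiplying each part by $\la(u)$
gives a generalised character $\psi'=\la*\psi$ \cite{BP2}. It has norm~$1$ and
$(\psi')^0=\psi^0$, so it is irreducible. For $z\in Z$ we have
$\psi'(z)=\la(z)\psi(z)=\psi(1)$.
\end{proof}

\section{Proof of the Main Theorem}

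We first pass from the components to the generalised Fitting subgroup. The
counting argument is a variant of those in \cite[\S5]{MNS} and
\cite[\S2]{JZZ}.

\begin{lem}   \label{lem:Fitting}
 Let $B$ be a block of $G$ with $\IBr(B)=\{\vhi\}$, and suppose that
 $O_p(G)=1$. Let $N=F^*(G)$, and let $\theta\in\IBr(N)$ lie below $\vhi$. Then
 $\theta$ has a $G_\theta$-invariant lift, which is $p$-rational if $p$ is odd.
\end{lem}

\begin{proof}
Let $L_0=F(G)$, a $p'$-group, and let $L_1,\ldots,L_n$ be the components of
$G$. Their centres lie in $L_0$. So $N$ is the quotient of
$L_0\times\cdots\times L_n$ by a central $p'$-subgroup $K$. Write
$\theta=\theta_0\times\cdots\times\theta_n$.

Fix $i\ge1$, and replace $\theta_i$ by any $\theta_i'$ in its block. We obtain
a Brauer character $\theta'$ of $N$ in the block of $\theta$. It lies below
$\vhi$ \cite[(9.4)]{N}, so it is $G$-conjugate to $\theta$. Thus the lists of
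pairs $(L_j,\theta_j)$, $j\geq1$, belonging to $\theta$ and to $\theta'$ agree
up to order and isomorphism. They differ in one place only, so
$(L_i,\theta_i)\cong(L_i,\theta_i')$. Hence the block of $\theta_i$ is
transitive.

By Theorem~\ref{thm:qs} we can choose a good lift $\chi_i$ of $\theta_i$ for
one component $L_i$ in each $G_\theta$-orbit. It is fixed by
$N_{G_\theta}(L_i)$, so conjugation by $G_\theta$ gives well-defined lifts on
the other components. The character
$\theta_0\times\chi_1\times\cdots\times\chi_n$ is trivial on $K$ and has the
required properties.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
We use induction on $|G:Z(G)|$. Since $O_p(G)\le\ker\vhi$, we may assume that
$O_p(G)=1$. We may also assume that $G$ is non-abelian. Then $N=F^*(G)$
properly contains $Z(G)$, because $C_G(N)\le N$. Let $\theta$ and its lift
$\chi$ be as in Lemma~\ref{lem:Fitting}, and put $T=G_\theta$.

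Let $\nu\in\IBr(T\mid\theta)$ be the Clifford correspondent of $\vhi$, and let
$b$ be its block. Any $\nu'\in\IBr(b)$ above $\theta$ induces irreducibly to
$G$. A central element $z$ of the modular group algebra of $G$ acts on the
induced module by the scalar by which the part of $z$ supported on $T$ acts on
$\nu'$. So $b^G$ is defined and contains $(\nu')^G$. Taking $\nu'=\nu$ gives
$b^G=B$. It follows that $\nu$ is the only member of $\IBr(b)$ above $\theta$.

By the theory of projective representations \cite[Thm.~5.6]{N18}, there is a
finite central extension $\hat T$ of $T$, with kernel $Z$ say, with the
following properties. The preimage of $N$ is $N\times Z$ with $N\lhd\hat T$,
and $\chi$ extends to some $\hat\chi\in\Irr(\hat T)$. For odd $p$ we choose
$\hat\chi$ to be $p$-rational, by Lemma~\ref{lem:rational}. The map
$\beta\mapsto\hat\chi^0\beta$ is a bijection from $\IBr(\hat T/N)$ to
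$\IBr(\hat T\mid\theta)$ \cite[(8.20)]{N}. Write $\nu=\hat\chi^0\beta$, and let
$\hat b$ be the block of $\hat T$ dominating $b$.

We claim that $\beta$ is the only irreducible Brauer character in its block. By
Gallagher's theorem, $\hat\chi\xi$ is irreducible for every
$\xi\in\Irr(\hat T/N)$. So if $\beta_1$ and $\beta_2$ occur in $\xi^0$, then
$\hat\chi^0\beta_1$ and $\hat\chi^0\beta_2$ lie in one block of $\hat T$. Hence
for every $\beta'$ in the block of $\beta$ we have
$\hat\chi^0\beta'\in\IBr(\hat b)=\IBr(b)$. This character lies above $\theta$,
so it is $\nu$, and $\beta'=\beta$.

The centre of $\hat T/N$ has index at most $|T:N|<|G:Z(G)|$. By induction
$\beta$ has a lift $\xi$, which is $p$-rational if $p$ is odd. Then
$\psi=\hat\chi\xi\in\Irr(\hat T)$ lifts $\nu$, and so is trivial on $Z_{p'}$.
If $p$ is odd, then $\psi$ is $p$-rational, so it is trivial on $Z_p$ too.

Let $p=2$, and let $D_B$ and $D_b$ be defect groups of $B$ and $b$. Being the
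only Brauer character in $B$, $\vhi$ has height zero \cite[(3.17)]{N}. Also
$|D_b|\le|D_B|$, since $b^G=B$ \cite[(4.13)]{N}. Therefore
$$|\hat T|_p/\psi(1)_p=|Z_p|\,|G|_p/\vhi(1)_p=|Z_p|\,|D_B|\ge|Z_p|\,|D_b|.$$
The right-hand side is the order of a defect group of $\hat b$
\cite[(9.9), (9.10)]{N}, so $\psi$ has height zero. By Lemma~\ref{lem:twist} we
may replace $\psi$ by a lift of $\nu$ that is trivial on $Z_p$.

In both cases $\psi$ is now a character of $T$, and $(\psi^G)^0=\nu^G=\vhi$. So
$\psi^G$ lies in $\Irr(B)$ and has degree $\vhi(1)$. It is $p$-rational if $p$
is odd.
\end{proof}

\end{document}
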